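# Optimal quantum scaling for nuclear shell-model ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of variational circuits for the nuclear shell model have found gate counts roughly proportional to the number of Slater determinants, $N_{\rm SD}$. We determine the best possible worst-case scaling. Amplitude amplification finds any shell-model ground-state energy with $N_{\rm SD}^{1/2}$ gates, up to polynomial factors. We prove that this exponent is optimal under the quantum strong exponential time hypothesis, and that the Lanczos exponent is optimal under its classical counterpart. We also prove that the ground-state problem is QMA-complete, and that it becomes BQP-complete when a good reference determinant is supplied. Such a reference therefore gives a superpolynomial quantum advantage, unless all quantum computations can be efficiently simulated classically. These results hold for rotationally invariant two-body interactions among identical nucleons, in a major oscillator shell and even in a single orbit.

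---

Exact shell-model calculations are limited by the size of the many-body basis, which grows combinatorially with the number of valence nucleons [1]. A quantum computer stores the same wavefunction with one qubit per single-particle state. It is much less clear how many operations it saves in finding that wavefunction.

Pérez-Obiol *et al.* [2] studied this question by building circuits for ADAPT-VQE [3] in the $p$, $sd$ and $pf$ shells. In their simulations, the number of CNOT gates needed for a 2% energy error grew roughly in proportion to $N_{\rm SD}$. They concluded that their data showed no exponential advantage, and left open whether better circuits could avoid exponential resources. Later work has considered annealing [4], compact encodings [5], sample-based diagonalization [6] and fault-tolerant energy estimation [7,8]. These studies give the cost of particular methods, but not the lowest achievable cost.

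Complexity theory provides such limits for other Hamiltonians. Ground-state energies are QMA-complete for local qubit Hamiltonians [9], for interacting fermions [10–12] and for some symmetric lattice models [13]. With a guiding state, qubit and Hubbard versions are BQP-complete [14–16]. Closest to our work, Chia *et al.* [17] obtained tight conditional exponents for three-body qubit Hamiltonians. These constructions rely on labelled sites, a lattice or freely chosen orbitals, and do not carry over directly to a nuclear shell. In a single orbit, rotational invariance forbids external fields and leaves only $j+1/2$ couplings, shared by all pairs of nucleons.

Here we show that this symmetric two-body problem already has the full worst-case difficulty. The upper bounds we use are adaptations of known algorithms. The matching lower bounds and the completeness theorems are, to our knowledge, the first for the shell model. All results are analytical.

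## Results

### Nuclear shell model

We consider rotationally invariant Hamiltonians

$$
H=\sum_i\varepsilon_i a_i^\dagger a_i+\frac14\sum_{ijkl}\bar v_{ijkl}\,a_i^\dagger a_j^\dagger a_l a_k \tag{1}
$$

on $N_{qb}$ single-particle states. The basis consists of the $N_{\rm SD}$ determinants with given neutron number, proton number and parity, and with $M=0$ or $1/2$. We write $E_0$ for the lowest energy and $\varepsilon$ for the target error, in units of the largest matrix element. Unless its arguments are shown, "poly" means a fixed polynomial in $N_{qb}$ and $1/\varepsilon$.

The simplest case has $n$ neutrons in one orbit $j$. Then $N_{qb}=2j+1$ and, up to a constant,

$$
H=\sum_{a<b}\ \sum_{J\ {\rm even}}V_J\,P_J^{(ab)}, \tag{2}
$$

where $P_J^{(ab)}$ projects nucleons $a,b$ onto total angular momentum $J$.

### Optimal scaling

Our lower bounds use two standard conjectures on the satisfiability of formulas with $\nu$ variables and at most $q$ literals per clause. The strong exponential time hypothesis (SETH) [18] states that for every $\delta>0$ there is a $q$ for which no bounded-error classical algorithm runs in time $O(2^{(1-\delta)\nu})$. Its quantum version (QSETH) [19] states the same for quantum algorithms and time $O(2^{(1/2-\delta)\nu})$.

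**Theorem 1.**

*(a) For every Hamiltonian (1), a quantum computer can estimate $E_0$ within $\varepsilon$, and prepare a state of energy at most $E_0+\varepsilon$, with $N_{\rm SD}^{1/2}\,{\rm poly}$ gates. A classical computer can estimate $E_0$ in time $N_{\rm SD}\,{\rm poly}$.*

*(b) Let $\delta>0$. Under QSETH, no quantum algorithm estimates $E_0$ within $\varepsilon$ in time $N_{\rm SD}^{1/2-\delta}\,{\rm poly}$. Under SETH, no classical algorithm does so in time $N_{\rm SD}^{1-\delta}\,{\rm poly}$. Both statements hold for neutrons in a single orbit, and for neutrons in one complete major oscillator shell.*

Part (a) follows Refs. [20,21], and needs neither a spectral gap nor a reference state. Part (b) is our main result. It counts all quantum and classical work, so it covers every encoding, operator pool and optimizer. In the hard instances $|E_0|\ge\varepsilon$, and it is already hard to find the sign of $E_0$. The lower bounds therefore also apply to the 2% relative error used in Ref. [2].

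### Reference states and quantum advantage

A single orbit can also reproduce the ground-state energy of a general qubit system.

**Theorem 2.** *Let $H_{\rm q}$ be a real linear combination of ${\rm poly}(k)$ Pauli strings on $k$ qubits, with coefficients bounded by ${\rm poly}(k)$. In time ${\rm poly}(k,1/\varepsilon)$ one can compute $j$ and $V_J$, all bounded by ${\rm poly}(k,1/\varepsilon)$, such that the ground-state energy of Eq. (2) for $k+4$ neutrons is within $\varepsilon$ of that of $H_{\rm q}$. Here energies are in the units of $H_{\rm q}$.*

The *energy problem* is to decide whether $E_0\le E$ or $E_0\ge E+4\varepsilon$, given $E$ and $\varepsilon\ge1/{\rm poly}(N_{qb})$. A *good reference* is a Slater determinant with weight at least $1/{\rm poly}(N_{qb})$ on eigenstates of energy at most $E_0+\varepsilon$. It is specified by its orbitals, which may be deformed.

**Theorem 3.** *The energy problem is QMA-complete. If a good reference is part of the input, it is BQP-complete. Both statements hold for neutrons in a single orbit, and for neutrons in one major shell.*

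BQP contains the problems that quantum computers solve efficiently, and QMA those that they verify efficiently from a quantum witness. Theorem 3 also limits variational ansätze. If polynomial-size circuits always reached $E_0+\varepsilon$, their descriptions would be classical witnesses, and QMA would equal its classical-witness version QCMA. This holds however long it takes to find the circuits.

### Interaction design strategy

For large $j$, a nucleon can be localized around a direction on the unit sphere, with angular spread $j^{-1/2}$. The matrix elements $V_J$ then act as a potential that depends on the angle between two nucleons. We use this potential on two scales.

On the coarse scale, narrow wells force the nucleons into one rigid arrangement in which all pair angles differ. Such wells are known from classical self-assembly [22], and generic arrangements are determined by their unlabelled distances [23]. We prove a version with polynomial precision that applies to quantum spins.

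On the fine scale, each pair now occupies its own range of $J$, so its interaction can be programmed separately. The fluctuations around the arrangement are oscillators, with which we build a many-level quantum register.

A tight exponent also requires that almost all of $\log_2N_{\rm SD}$ be used for information. We store nearly $\log_2N_{qb}$ bits in the position of each nucleon within its wells. The register checks a Boolean formula on these bits using only three additional nucleons.

## Discussion

Theorems 1 and 3 settle, in the worst case and under standard conjectures, the scaling question of Ref. [2]. The growth with $N_{\rm SD}$ can always be reduced to a square root, and in general no further. Without extra information, the optimal quantum and classical costs are related quadratically. With a good reference, the quantum cost is polynomial, while a polynomial classical algorithm would simulate every quantum computation. Equation (2) also describes the lowest Landau level on a sphere [24], so the same conclusions hold for quantum Hall systems with arbitrary pseudopotentials and no disorder.

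These statements are asymptotic. The hard instances have engineered interactions and very large, sparsely filled orbits, and our polynomials have high degree. They do not show that fitted interactions such as USDB or KB3G are hard. Likewise, the circuits of Theorem 1(a) are intended for fault-tolerant devices, and we do not claim that they use fewer gates for the nuclei of Ref. [2]. Our results imply that any better general scaling must exploit properties of nuclear forces beyond their symmetries and two-body character.

## Methods

For $g(x)=\int e^{itx}d\mu(t)$, define $|g|_*=\int(1+|t|)^5d|\mu|(t)$. This norm bounds $\sup|g|$ and is submultiplicative. It is invariant under translations, and does not increase under $g(x)\to g(x/d)$ for $d\ge1$.

We fix a piecewise polynomial $C^7$ function $0\le\tau\le1$ that equals 1 on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Its Fourier transform is $O(|t|^{-7})$, so $|\tau|_*$ is finite.

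We use two standard facts. The first is Duhamel's formula for self-adjoint $A,A'$,

$$
g(A)W-Wg(A')=i\int d\mu(t)\int_0^t ds\;e^{i(t-s)A}(AW-WA')e^{isA'}. \tag{3}
$$

The second is a form of the projection lemma [25]. If $\Pi$ is a projector, $Y\ge\Delta(1-\Pi)$, and $\Pi V\Pi\ge E\Pi$ with $|E|\le\|V\|$, then

$$
Y+V\ge E-4\|V\|^2/\Delta. \tag{4}
$$

Indeed, a unit vector with $\|(1-\Pi)\psi\|=x$ has $\langle Y+V-E\rangle\ge\Delta x^2-4\|V\|x$.

### Energy estimation

We first prove Theorem 1(a), following Ref. [20]. The number of ways to complete a partial occupation string to given nucleon numbers, parity and $M$ can be tabulated in polynomial time by dynamic programming. The table converts between a determinant and its index in the basis. A polynomial-size circuit therefore prepares a maximally entangled state between two copies of the basis, to exponentially small error.

Apply phase estimation to the first copy. Using the simulation method of Ref. [26] and the median of repeated estimates, a polynomial-size circuit achieves accuracy $\varepsilon/8$ with failure probability exponentially smaller than $\varepsilon/N_{\rm SD}$. An outcome at most $E$ has probability at least $1/(2N_{\rm SD})$ if $E\ge E_0+\varepsilon/8$, and negligible probability if $E<E_0-\varepsilon/8$.

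Amplitude amplification [27] distinguishes these cases in $O(N_{\rm SD}^{1/2})$ rounds. Bisection locates $E_0$, and a successful run with $E\le E_0+\varepsilon/2$ leaves the required state. Classically, Lanczos iteration from a random vector needs polynomially many matrix-vector products [21], each of cost $N_{\rm SD}\,{\rm poly}$.

The energy problem is in QMA, since a verifier can measure the quantum numbers of a witness and then its energy. With a good reference it is in BQP: prepare the determinant with Givens rotations [28], repeat phase estimation polynomially often, and keep the lowest outcome.

### Mapping

Assign to each of $n\ge5$ nucleons an axis $\mathbf e_a\in\{\mathbf e_x,\mathbf e_y,\mathbf e_z\}$, using all three axes. Associate with it an oscillator whose quadratures form a vector $\boldsymbol\xi_a\perp\mathbf e_a$. We take $[\xi_a^x,\xi_a^y]=i$ if $\mathbf e_a=\mathbf e_z$, and cyclically for the other axes. Let $\mathcal N_a$ count its quanta, and let $\mathcal N=\sum_a\mathcal N_a$. For real functions $g_{ab}$ and real offsets $o_{ab}$, define

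$$
K(o)=\sum_{a<b}g_{ab}(X_{ab}+o_{ab}),\qquad X_{ab}=\mathbf e_b\cdot\boldsymbol\xi_a+\mathbf e_a\cdot\boldsymbol\xi_b. \tag{5}
$$

The rigid arrangement is provided by the following lemma, proved in the Supplementary Information.

**Lemma 1.** *For small $\rho>0$, one can compute in time ${\rm poly}(n,1/\rho)$ unit vectors $\mathbf u_a$ with $|\mathbf u_a-\mathbf e_a|\le\rho$, and a number $\eta$ with $1/{\rm poly}(n,1/\rho)\le\eta\le\rho$, such that:*

*(i) The numbers $c_{ab}=\mathbf u_a\cdot\mathbf u_b$, $a<b$, and the number 1 differ pairwise by at least $3\eta$.*

*(ii) If every inner product between two of the unit vectors $\mathbf u'_1,\dots,\mathbf u'_n$ is within $\eta$ of some $c_{ab}$, then after relabelling $|\mathbf u'_a\cdot\mathbf u'_b-c_{ab}|\le\eta$ for all $a<b$.*

The next lemma realizes Eq. (5) in a single orbit.

**Lemma 2.** *Let $|g_{ab}|_*\le\Lambda$, with $\Lambda,B,R\ge1$ and $0<\varepsilon<1$. There are vectors $\mathbf u_a$ as above, an orbit $j\le R^2\,{\rm poly}(n,\Lambda,B,1/\varepsilon)$ and explicit matrix elements $|V_J|\le n^2\Lambda$ with the following properties.*

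*(i) Let $\mathbf u'_a$ be unit vectors with $|\mathbf u'_a-\mathbf u_a|\le R/\sqrt j$, and let $o_{ab}=\sqrt j(\mathbf u'_a\cdot\mathbf u'_b-c_{ab})$. There is a linear map $T$ from oscillator states to $n$-neutron states that sends product states to multiples of Slater determinants. On unit vectors $\varphi$ with $\langle\mathcal N\rangle\le B$, it preserves inner products within $\varepsilon$, and the normalized state $T\varphi$ has energy within $\varepsilon$ of $\langle\varphi|K(o)|\varphi\rangle$.*

*(ii) There are offsets $o$ and a unit vector $\varphi$ with $\langle\mathcal N\rangle\le nL_0$ such that $E_0\ge\langle\varphi|K(o)|\varphi\rangle-\varepsilon$. Here $L_0={\rm poly}(n,\Lambda,1/\varepsilon)$ does not depend on $R$.*

The proof occupies the rest of this subsection and the next two. Put $\Omega=n^2\Lambda$ and

$$
F(x)=\Omega+\sum_{a<b}\tau\!\left(\frac{x-\sqrt j\,c_{ab}}{\eta\sqrt j}\right)\left[g_{ab}(x-\sqrt j\,c_{ab})-\Omega\right], \tag{6}
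$$

$$
H=\sum_{a<b}F(A_{ab}),\qquad A_{ab}=j^{-3/2}\,\mathbf j_a\cdot\mathbf j_b. \tag{7}
$$

On antisymmetric states this is Eq. (2), with $V_J=F\big(j^{-3/2}[J(J+1)/2-j(j+1)]\big)$. The wells in Eq. (6) are disjoint, so $-\Lambda\le F\le\Omega$. Moreover,

$$
F(\sqrt j\,c_{ab}+x)\ge g_{ab}(x)\quad\text{for }|x|\le2\eta\sqrt j, \tag{8}
$$

with equality for $|x|\le\eta\sqrt j/4$. When $\eta\sqrt j\ge1$, we have $|F|_*\le\Lambda_F$, where $\Lambda_F$ is a constant times $n^4\Lambda$.

For a large constant $C$, we choose in order

$$
L_0=\left\lceil\frac{Cn^4\Lambda_F^2}{\varepsilon^2}\right\rceil,\quad L=\lceil B\rceil L_0,\quad \rho=\frac{\varepsilon}{Cn^2\Lambda_FL^2},\quad \sqrt j\ge\frac{Cn^3\Lambda_FL^2R}{\varepsilon\eta}. \tag{9}
$$

Here $\eta$ comes from Lemma 1, and $j$ is the smallest admissible half-integer. With these choices, each error below contributes $O(\varepsilon/\sqrt C)$ to the total energy.

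Given directions $\mathbf u'_a$, choose rotations $\mathcal R_a$ taking $\mathbf e_a$ to $\mathbf u'_a$. Identify the rotated state of projection $j-k$ with the $k$th oscillator state [29], and extend the spin operators by zero to $k>2j$. The ladder matrix elements $\sqrt{(k+1)\max(2j-k,0)}$ differ from $\sqrt{2j(k+1)}$ by at most $k+1$. Hence

$$
\mathbf j_a=\mathcal R_a\big(j\mathbf e_a+\sqrt j\,\boldsymbol\xi_a+\mathbf r_a\big),\qquad\|r_a^\mu(\mathcal N_a+1)^{-1}\|=O(1), \tag{10}
$$

uniformly in $j$. Call a unit vector *localized* if it has at most $L$ quanta in each oscillator. Multiplying out Eq. (10) gives, for localized $\varphi$ and arbitrary directions,

$$
\|(A_{ab}-\sqrt j\,\mathbf u'_a\cdot\mathbf u'_b)\varphi\|=O(L^2). \tag{11}
$$

If $|\mathbf u'_a-\mathbf e_a|=O(\rho)$ for all $a$, we can take $\|\mathcal R_a-1\|=O(\rho)$. The term of $A_{ab}$ linear in $\boldsymbol\xi$ is then $X_{ab}$, up to coefficients $O(\rho)$. All higher terms carry a factor $j^{-1/2}\le\rho$. Thus

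$$
\|(A_{ab}-\sqrt j\,\mathbf u'_a\cdot\mathbf u'_b-X_{ab})\psi\|=O(\rho)\,\|(\mathcal N_a+\mathcal N_b+1)^2\psi\|.
$$

The operator $e^{isX_{ab}}$ displaces each quadrature by at most $|s|$. For $\psi=e^{isX_{ab}}\varphi$ with $\varphi$ localized, the last norm is therefore $O((1+|s|)^4L^2)$. Equation (3), with $W=1$, now yields

$$
\big\|\big[F(A_{ab})-F(\sqrt j\,c_{ab}+o_{ab}+X_{ab})\big]\varphi\big\|=O(\rho\Lambda_FL^2), \tag{12}
$$

where $o_{ab}=\sqrt j(\mathbf u'_a\cdot\mathbf u'_b-c_{ab})$. Finally, Chebyshev's inequality in a localized state gives

$$
\Pr\big(|X_{ab}|>\eta\sqrt j/8\big)=O\big(L/(\eta^2j)\big). \tag{13}
$$

### State preparation

We prove Lemma 2(i). First truncate each oscillator to at most $L$ quanta. This changes $\varphi$ by at most $\sqrt{B/L}$ in norm, and gives a state of distinguishable spins. Since $|o_{ab}|\le2R\le\eta\sqrt j/8$, Eqs. (12) and (13) and the equality case of Eq. (8) show that its energy is $\langle K(o)\rangle+O(\varepsilon/\sqrt C)$.

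It remains to impose antisymmetry. Consider the one-body operator $Z=\mathbf u_1\cdot\mathbf j/\sqrt j$. Let $\Pi_a$ project onto $|Z-\sqrt j\,c_{1a}|\le\eta\sqrt j$, where $c_{11}=1$. These projectors are mutually orthogonal by Lemma 1(i). By Eq. (10) and Chebyshev's inequality, applying $\Pi_1\otimes\dots\otimes\Pi_n$ changes the truncated state by $O(nL/(\eta\sqrt j))$ in norm. Call the result $\psi$, and define

$$
T\varphi=\frac1{\sqrt{n!}}\sum_\pi{\rm sgn}(\pi)\,\pi\psi .
$$

This sends product states to multiples of determinants. By orthogonality of the $\Pi_a$, the last step preserves inner products exactly, and

$$
\langle T\varphi|H|T\varphi\rangle=\sum_{a<b}\langle\psi|(1-\pi_{ab})F(A_{ab})|\psi\rangle,
$$

where $\pi_{ab}$ exchanges two spins.

The exchange term is bounded by $\|D\|$, with $D=\Pi_bF(A_{ab})\Pi_a$ and both projectors acting on spin $a$. Let $Z$ also act on spin $a$, and write $z_a=\sqrt j\,c_{1a}$. Then

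$$
(z_b-z_a)D=\Pi_b[Z,F(A_{ab})]\Pi_a-(Z-z_b)D+D(Z-z_a).
$$

We have $|z_b-z_a|\ge3\eta\sqrt j$, while each of the last two terms has norm at most $\eta\sqrt j\|D\|$. Also $\|[Z,A_{ab}]\|\le2$, so Eq. (3) gives $\|D\|\le2\Lambda_F/(\eta\sqrt j)$. This proves part (i).

### Measurement

To prove Lemma 2(ii), we localize the exact ground state by a weak measurement of each nucleon's direction. We regard Eq. (7) as an operator on distinguishable spins, so the measurement need not preserve antisymmetry.

On one spin, let $G=\max(0,L_0-j+j_z)$. For a rotation $\mathcal R$ represented by $U_{\mathcal R}$, put

$$
G_{\mathcal R}=\sqrt{\frac{2j+1}{{\rm tr}\,G^2}}\;U_{\mathcal R}GU_{\mathcal R}^\dagger .
$$

Schur's lemma gives $\int G_{\mathcal R}^2\,d\mathcal R=1$ for the normalized Haar measure. Thus $(W\psi)(\mathcal R)=G_{\mathcal R}\psi$ defines an isometry. Schur's lemma also gives

$$
\sum_\mu(j_\mu W-Wj_\mu)^\dagger(j_\mu W-Wj_\mu)
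=\frac{\sum_\mu\|[j_\mu,G]\|_{\rm HS}^2}{{\rm tr}\,G^2}
=\frac{\sum_{k=0}^{L_0-1}(k+1)(2j-k)}{\sum_{k=1}^{L_0}k^2}\le\frac{3j}{L_0},
$$

where HS denotes the Hilbert–Schmidt norm. It follows that $\|A_{ab}W^{\otimes n}-W^{\otimes n}A_{ab}\|\le6\sqrt{3/L_0}$.

By Eq. (3), the measurement changes the mean energy by $O(n^2\Lambda_F/\sqrt{L_0})$. Some outcome therefore leaves a normalized state $\varphi$ with

$$
\langle\varphi|H|\varphi\rangle\le E_0+O(\varepsilon/\sqrt C).
$$

This state has fewer than $L_0$ quanta about each measured direction $\mathbf u'_a$. There are two cases.

First, suppose that some $\mathbf u'_a\cdot\mathbf u'_b$ is farther than $\eta$ from all the target inner products. Then $F=\Omega$ within $\eta\sqrt j/2$ of $\sqrt j\,\mathbf u'_a\cdot\mathbf u'_b$. By Eq. (11), this pair contributes at least $\Omega-O(\Omega L^4/(\eta^2j))\ge\Omega-1$. Every other pair contributes at least $-\Lambda$. Thus $\langle H\rangle\ge\binom n2\Lambda\ge\|K(o)\|$ for any $o$, and part (ii) holds.

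Otherwise, Lemma 1(ii) lets us relabel the spins so that $|o_{ab}|\le\eta\sqrt j$. In particular, $|\mathbf u'_a\cdot\mathbf u'_b-\mathbf e_a\cdot\mathbf e_b|\le3\rho$. Three nucleons with different axes have directions that are orthonormal up to $O(\rho)$, so an orthogonal transformation brings them within $O(\rho)$ of their axes. Taking inner products with these three shows that it does the same for all other nucleons.

This transformation is a global rotation, possibly combined with time reversal, and both leave $H$ invariant. We may therefore use Eq. (12). Together with Eqs. (8) and (13), it gives $\langle H\rangle\ge\langle K(o)\rangle-O(\varepsilon/\sqrt C)$. This completes the proof of Lemma 2. ∎

### Register

Place nucleons $0,1,\dots,k$ on the $x$ axis, a nucleon $\alpha$ on the $y$ axis and a nucleon $\beta$ on the $z$ axis. Define

$$
P=X_{\alpha\beta}=\xi_\alpha^z+\xi_\beta^y,\qquad Q_a=-X_{a\alpha}=-\xi_a^y-\xi_\alpha^x,\qquad Q'_a=X_{a\beta}=\xi_a^z+\xi_\beta^x. \tag{14}
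$$

Then $[Q_a,P]=[Q'_a,P]=i$, so $e^{i\kappa Q_a}$ and $e^{i\kappa Q'_a}$ raise $P$ by $\kappa$. The operator $Q_0$ commutes with $Q_a$ and $Q'_a$ for $a\ge1$.

Let $S$ be a finite set of integers, called *levels*, and let $h$ be a Hermitian matrix indexed by $S$. Whenever $h_{ss'}\ne0$ with $s\ne s'$, we require that no other ordered pair of levels have the difference $s-s'$. Set

$$
K_{\rm reg}=\Delta\Big[1-\sum_s\tau\big(2(P-s)\big)\Big]+\sum_sh_{ss}\,\tau(P-s)+\sum_{s\ne s'}h_{ss'}\,e^{i(s-s')Q_0}. \tag{15}
$$

This has the form (5). Its first term is at least $\Delta(1-\Pi)$, where $\Pi$ projects onto ${\rm dist}(P,S)<1/4$.

A vector in the range of $\Pi$ is an orthogonal sum $\sum_se^{isQ_0}v_s$, with each $v_s$ supported in $|P|<1/4$. On this vector, the other two terms have expectation $\sum_{s,s'}h_{ss'}\langle v_s|v_{s'}\rangle$. The first term vanishes if all $v_s$ are supported in $|P|\le1/8$.

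We obtain distinct differences from the Sidon sequence $\sigma_i=2Ii^2+i$, $1\le i\le I$ (compare Ref. [30]). For $i\ne i'$, the difference $\sigma_i-\sigma_{i'}=(i-i')[2I(i+i')+1]$ determines $i-i'$ through its residue modulo $2I$, and then determines $i+i'$.

Trial states will be built from a normalized product state $v_*$. Its factors are fixed smooth wavefunctions supported in $[-\frac1{16},\frac1{16}]$, in the variables $\xi_\alpha^z$, $\xi_\beta^y$ and $\xi_a^z$.

### Boolean formulas

We now prove Theorem 1(b) for a single orbit. Take a formula with $\nu=2k\ell$ variables and $m$ distinct clauses of at most $q$ literals. For fixed $q$, we have $m={\rm poly}(\nu)$.

**Construction.** Divide the variables into $2k$ blocks of $\ell$ bits, and assign one block to each of $Q_1,Q'_1,\dots,Q_k,Q'_k$. For each occurrence $\lambda$ of a literal, let $Q_\lambda$ be the operator assigned to its block. Let $\lambda(z)\in\{0,1\}$ be its truth value when the block holds the binary digits of $z\bmod2^\ell$. Its reading function is

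$$
\theta_\lambda(y)=\sum_{z\in\mathbb Z}\lambda(z)\,\tau(y-z).
$$

This function takes values in $[0,1]$ and has bounded derivative. It satisfies $|\theta_\lambda|_*=O(\ell)$, as shown in the Supplementary Information.

Use one root level ${\rm r}$ and two levels $\lambda,\lambda^*$ for each occurrence, all taken from a Sidon sequence. Let $\kappa_\lambda$ be the value of level $\lambda^*$ minus that of level $\lambda$. For a cell size $d\ge1$, define

$$
K=K_{\rm reg}-2\sum_\lambda\theta_\lambda(Q_\lambda/d)\cos(\kappa_\lambda Q_\lambda). \tag{16}
$$

This uses $n=k+3$ nucleons, and its norm bound $\Lambda$ does not depend on $d$.

Write $o_\lambda$ for the offset of $Q_\lambda$, with the sign implied by Eq. (14). We *freeze* $K(o)$ by replacing $\theta_\lambda((Q_\lambda+o_\lambda)/d)$ with the number $b_\lambda=\theta_\lambda(o_\lambda/d)$. This changes an expectation value by

$$
O\big(qm\sqrt{\langle\mathcal N\rangle+1}\,/d\big). \tag{17}
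$$

We choose $h$ so that, on the range of $\Pi$ and without the $\Delta$ term, the frozen quadratic form is

$$
\sum_{\text{clauses }c}\Big\|v_{\rm r}-\sum_{\lambda\in c}v_\lambda\Big\|^2
+\sum_\lambda\Big(\|v_\lambda\|^2+\|v_{\lambda^*}\|^2-2b_\lambda\,{\rm Re}\langle v_{\lambda^*}|U_\lambda v_\lambda\rangle\Big)-\frac{\|v_{\rm r}\|^2}{q+1}. \tag{18}
$$

Here $U_\lambda=e^{i\kappa_\lambda(Q_\lambda+o_\lambda-Q_0)}$ is unitary and commutes with $P$. The terms with $b_\lambda$ come from the cosines, each of which connects exactly one pair of levels. All other terms define $h$. This clause test is in the spirit of span programs [31].

Set $\varepsilon=1/[8(q+1)(2m+1)]$, and choose $\Delta$ so that the error in Eq. (4) is at most $\varepsilon$. This fixes $\Lambda$ and $L_0$. The trial state below has $\langle\mathcal N\rangle\le B$ with $B$ independent of $d$. Next choose $d$ so that the error (17) is at most $\varepsilon$ whenever $\langle\mathcal N\rangle\le\max(B,nL_0)$. All of $\Delta,\Lambda,L_0,B,d$ are ${\rm poly}(\nu)$. Finally, apply Lemma 2 with $R=3\cdot2^\ell d$.

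**Unsatisfiable formulas.** Take any offsets, and assign to each block an integer nearest to its offset divided by $d$. Some clause $c$ is false under this assignment, so $b_\lambda=0$ for all $\lambda\in c$. The Cauchy–Schwarz inequality gives

$$
\frac{\|v_{\rm r}\|^2}{q+1}\le\Big\|v_{\rm r}-\sum_{\lambda\in c}v_\lambda\Big\|^2+\sum_{\lambda\in c}\|v_\lambda\|^2 .
$$

Each summand in the two sums of Eq. (18) is nonnegative, so the whole form is nonnegative. Offsets of $P$ and $Q_0$ do not affect this conclusion, since displacing $\xi_\alpha^z$ and $\xi_0^y$ removes them without changing any $Q_\lambda$. Equations (4) and (17) and Lemma 2(ii) give $E_0\ge-3\varepsilon$.

**Satisfiable formulas.** Keep $\mathbf u'=\mathbf u$ for nucleons $0,\alpha,\beta$. For $a\ge1$, the vectors $\mathbf u_a,\mathbf u_\alpha,\mathbf u_\beta$ are nearly orthonormal. Inner products with the last two are therefore coordinates on a fixed-size neighbourhood of $\mathbf u_a$, and the inverse coordinate map has Lipschitz constant at most 2. Moving $\mathbf u'_a$ by at most $R/\sqrt j$, we give each block the offset $dz$, where $0\le z<2^\ell$ is its value in a satisfying assignment.

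Choose one true literal in each clause. For these literals set $v_\lambda=v_{\rm r}=v_*$ and $v_{\lambda^*}=U_\lambda v_*$, and set all other components to zero. Both sums in Eq. (18) vanish, as does the $\Delta$ term. The squared norm is $2m+1$, so the normalized state has frozen energy $-8\varepsilon$.

This state is a sum of $2m+1$ copies of $v_*$, displaced by ${\rm poly}(\nu)$. The offsets contribute only phases, so $\langle\mathcal N\rangle\le B={\rm poly}(\nu)$ independently of $d$. Equation (17) and Lemma 2(i) give $E_0\le-6\varepsilon$.

**Basis size.** Add $9\varepsilon/[n(n-1)]$ to every $V_J$, and round to $O(\log\nu)$ binary places. Then $E_0\le-\varepsilon$ for satisfiable formulas and $E_0\ge\varepsilon$ otherwise. Normalizing the matrix elements reduces $\varepsilon$ only by a factor ${\rm poly}(\nu)$.

Lemma 2 gives $N_{qb}\le4^\ell\nu^{c}$, with a constant $c$ that depends only on $q$. Choose $\ell=\lceil(c/\delta)\log_2\nu\rceil$, adding fewer than $2\ell$ dummy variables if needed. The reduction then takes polynomial time, and

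$$
N_{\rm SD}\le N_{qb}^{\,k+3}\le2^\nu\,\nu^{ck}\,{\rm poly}(\nu)\le2^{(1+\delta/2)\nu}\,{\rm poly}(\nu). \tag{19}
$$

A quantum algorithm of cost $N_{\rm SD}^{1/2-\delta}\,{\rm poly}$ would thus decide satisfiability in time $O(2^{(1/2-\delta/2)\nu})$ for every $q$, contradicting QSETH. A classical algorithm of cost $N_{\rm SD}^{1-\delta}\,{\rm poly}$ would do so in time $O(2^{(1-\delta/2)\nu})$, contradicting SETH. The extension to major shells is in the Supplementary Information. ∎

### Qubit Hamiltonians

To prove Theorem 2, add a nucleon $\gamma$ on the $z$ axis, so that $n=k+4$. Include in $v_*$ a factor in the variable $\xi_\gamma^x$. For $1\le a\le k$, put

$$
p_a=-X_{a\gamma}=-\xi_a^z-\xi_\gamma^x,\qquad\kappa_a=2a-1.
$$

The $p_a$ commute with each other and with $P$, and $[Q_b,p_a]=i\delta_{ab}$. Define

$$
K=K_{\rm reg}+\Delta\sum_a\big[1-\tau(2p_a)-\tau\big(2(p_a-\kappa_a)\big)\big]-2\Delta'\sum_a\cos(\kappa_aQ_a). \tag{20}
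$$

Each of $P$, $Q_0,\dots,Q_k$ and $p_1,\dots,p_k$ contains a quadrature absent from all the others. Displacements therefore remove all offsets, and the spectrum of $K(o)$ does not depend on $o$.

Now let $\Pi$ also require ${\rm dist}(p_a,\{0,\kappa_a\})<1/4$ for all $a$. Its range is spanned by

$$
e^{isQ_0}\prod_ae^{iz_a\kappa_a(Q_a-Q_0)}\,v,\qquad s\in S,\quad z\in\{0,1\}^k, \tag{21}
$$

with $v$ supported in $|P|,|p_a|<1/4$. The $\Delta$ terms sum to at least $\Delta(1-\Pi)$. Compressed to this range, the remaining terms act as the identity on $v$, and on $|s,z\rangle$ as

$$
h-\Delta'\sum_a\ \sum_{s:\;s,\,s+\kappa_a\in S}\big(|s+\kappa_a\rangle\langle s|\otimes\sigma_a^++{\rm h.c.}\big), \tag{22}
$$

where $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$. From now on, $v_s$ denotes the $k$-qubit component of a vector at level $s$.

**Applying one Pauli operator.** We use single levels, called *hubs*, and triples $\{s-\kappa_a,s,s+\kappa_a\}$, called *ports* of qubit $a$. A *step* starts at an existing hub $u$. It introduces one port, three hubs $u_+,u_-,u'$, and the quadratic form

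$$
\|v_s-v_u\|^2+\sum_\pm\Big(\|v_{s\pm\kappa_a}-\sigma_a^\pm v_s\|^2+\|v_{u_\pm}-v_{s\pm\kappa_a}\|^2\Big)+\|v_{u'}-\omega v_{u_+}-\bar\omega v_{u_-}\|^2. \tag{23}
$$

When this form vanishes, $v_{u'}=\sigma_a^xv_u$ for $\omega=1$, and $v_{u'}=\sigma_a^yv_u$ for $\omega=i$. The six new levels then carry total squared norm $4\|v_u\|^2$.

Since $\sigma^+\sigma^-+\sigma^-\sigma^+=1$, the only terms in Eq. (23) that act nontrivially on qubits are the hoppings within the port. After multiplication by $\Delta'$, these are the hoppings in Eq. (22). All other terms go into $h$, and each of their off-diagonal entries involves a hub.

Place the hubs and port centres at distinct values $8k\sigma_i$. The difference between levels in two different groups then identifies both groups. Any difference involving a hub is therefore unique, as Eq. (15) requires. Since the $\kappa_a$ are distinct odd numbers below $2k$, the difference $\kappa_a$ occurs only within ports of qubit $a$.

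**Reproducing $H_{\rm q}$.** Write $H_{\rm q}=\sum_ty_t\mathcal P_t$. Each Pauli string $\mathcal P_t$ is a phase $\zeta_t$ times a nonempty product of $\sigma^x$ and $\sigma^y$ operators. Implement that product by a chain of steps from a common root hub ${\rm r}$ to a final hub $u_t$. Let $m$ be the total number of steps, and let $\mathcal C$ be the sum of their forms (23). Choose $h$ so that Eq. (22) has the quadratic form

$$
\Delta'\mathcal C+(1+4m)\sum_ty_t\,{\rm Re}\big(\zeta_t\langle v_{\rm r}|v_{u_t}\rangle\big). \tag{24}
$$

Every $v_{\rm r}$ determines a unique vector in the kernel of $\mathcal C$, of squared norm $(1+4m)\|v_{\rm r}\|^2$. On this kernel, the normalized expectation of Eq. (24) equals that of $H_{\rm q}$ in $v_{\rm r}$.

The smallest nonzero eigenvalue of $\mathcal C$ is at least a constant times $m^{-2}$. To see this, compare any vector with the kernel vector that has the same $v_{\rm r}$. At each step the error at the hub is multiplied by a Pauli operator, and increases by at most a constant times the residual norms in Eq. (23). The errors at the other five levels obey the same bound. Each of the $O(m)$ components thus has error $O(\sqrt{m\,\mathcal C})$, so the squared distance to the kernel is $O(m^2\mathcal C)$.

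Apply Eq. (4) first to choose $\Delta'$ and then to choose $\Delta$. Polynomial values give $K(o)\ge E_0(H_{\rm q})-\varepsilon$ for every $o$.

Conversely, take the normalized kernel vector generated by a ground state $\chi$ of $H_{\rm q}$, and put $v=v_*$ in Eq. (21). The resulting state $\varphi$ has energy exactly $E_0(H_{\rm q})$. Its components are polynomially displaced copies of $v_*$ with disjoint supports. As $\mathcal N$ is a differential operator, it has no cross terms between them, so $\langle\mathcal N\rangle\le{\rm poly}(k)$. Lemma 2 with $R=1$ and $\mathbf u'_a=\mathbf u_a$ gives $|E_0-E_0(H_{\rm q})|\le2\varepsilon$. Rescaling $\varepsilon$ proves Theorem 2. ∎

**Completeness.** QMA-hardness follows from Theorem 2 and Ref. [9].

For BQP-hardness, we use history states as in Refs. [14,15]. Take a circuit of $N_g$ gates acting on $|0\dots0\rangle$. The input, propagation and clock terms of Kitaev's Hamiltonian have the history state as their unique zero-energy state, with a gap at least a constant times $N_g^{-3}$ [9,32]. Multiply these terms by a large polynomial, and add the projector onto rejection at the final time.

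By Eq. (4), the resulting $H_{\rm q}$ has ground-state energy $\Pr({\rm reject})/(N_g+1)$, up to any chosen inverse-polynomial error. Its ground state $\chi$ is correspondingly close to the history state, so it has weight at least $1/[2(N_g+1)]$ on the all-zero string. Accepting and rejecting circuits are separated by $5\varepsilon$, for some $\varepsilon$ of order $1/N_g$.

Let $\varphi'$ be the vector (21) with $s={\rm r}$, $z=0$ and $v=v_*$. It is a product state, and

$$
|\langle\varphi'|\varphi\rangle|^2\ge w\equiv\frac1{2(N_g+1)(1+4m)}.
$$

Run the construction of Theorem 2 with accuracy $\varepsilon'$ equal to a small constant times $\varepsilon w$. This does not change $m$. The normalized state $T\varphi$ has energy $E_0+O(\varepsilon')$, so its weight above $E_0+\varepsilon$ is $O(\varepsilon'/\varepsilon)$ by Markov's inequality.

By Lemma 2(i), the normalized determinant $T\varphi'$ then has weight at least $w/2$ at energies up to $E_0+\varepsilon$. Its orbitals can be computed to inverse-polynomial accuracy from one-dimensional integrals and matrices of size $2j+1$. It is therefore a good reference, which proves Theorem 3 for a single orbit. ∎

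## Supplementary information

### Construction of the rigid arrangement

We prove Lemma 1. The argument is a quantitative spherical version of the determinant test of Boutin and Kemper [23].

Let $\Gamma(x_1,\dots,x_6)$ be the determinant of the symmetric $4\times4$ matrix with unit diagonal and the given off-diagonal entries. It vanishes on the inner products of any four unit vectors in $\mathbb R^3$. Regard pairs of labels as edges $e$, and consider these $O(n^{12})$ functions of $\mathbf u_1,\dots,\mathbf u_n$:

- $1-c_e$, and $c_e-c_{e'}$ for $e\ne e'$;
- $\Gamma(c_{e_1},\dots,c_{e_6})$, for every sequence of six edges, with repetitions allowed, that does not list the edges of a complete graph $K_4$.

**No function vanishes identically.** Consider a graph with at most six edges that contains no $K_4$. Every nonempty subgraph has a vertex of degree at most two. We can therefore order the vertices so that each has at most two earlier neighbours. At a configuration where any three vectors are linearly independent, the Jacobian of the edge inner products is block triangular with full row rank. These inner products thus range over a set with nonempty interior. Each listed function is a nonzero polynomial in them. In particular, $\Gamma$ keeps its constant term 1 when arguments are identified.

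**Choosing the vectors.** In a coordinate frame with third axis $\mathbf e_a$, write

$$
\mathbf u_a=\frac{(2x_a,\;2y_a,\;1-x_a^2-y_a^2)}{1+x_a^2+y_a^2}.
$$

Multiply each function by the fourth powers of the denominators of the at most twelve vectors it involves. This gives a nonzero integer polynomial in at most 24 variables, of degree at most 8 in each.

Let $I=O(n^{12})$ exceed eight times the number of polynomials, and let $I'=\lceil4I/\rho\rceil$. Fix the variables one at a time in $\{1/I',\dots,I/I'\}$, keeping every polynomial nonzero. Each polynomial excludes at most eight values, so a valid choice always exists. It can be found in polynomial time, since each polynomial has a bounded number of monomials.

The resulting vectors satisfy $|\mathbf u_a-\mathbf e_a|\le\rho$. Every listed function has absolute value at least a constant times $I'^{-192}$. Taking $\eta$ to be a sufficiently small constant times $I'^{-192}$ proves property (i).

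**Recovering the labels.** Given vectors as in (ii), map each pair $\{a,b\}$ to the unique edge $e$ with $|\mathbf u'_a\cdot\mathbf u'_b-c_e|\le\eta$. For any four vectors, $\Gamma$ is $O(\eta)$ on the six images. By the choice of $\eta$, these images are the six edges of a $K_4$. Any two pairs lie in a common set of four labels, so the map is injective, and hence bijective.

Since $n\ge5$, each triangle is the intersection of two copies of $K_4$. Their images share exactly three edges, which must form a triangle. Adjacent edges therefore map to adjacent edges.

The $n-1\ge4$ edges at a vertex $a$ thus map to pairwise adjacent edges. Four or more such edges have a common vertex, which we call $\pi(a)$. Injectivity on edges makes $\pi$ a permutation, and $\{a,b\}$ maps to $\{\pi(a),\pi(b)\}$. This proves (ii). ∎

### Norm of the reading functions

The sequence $\lambda(z)$ has a period $p\le2^\ell$, and is the indicator of half of that period. Its discrete Fourier coefficient has modulus $1/2$ at frequency zero, and at most $1/[2\min(r,p-r)]$ at frequency $2\pi r/p$ for $0<r<p$. These moduli sum to $O(\ell)$.

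With $\hat\tau(t)=\int\tau(y)e^{-ity}dy$, Poisson summation gives

$$
\sum_{z\in\mathbb Z}e^{i\omega z}\tau(y-z)=\sum_{l\in\mathbb Z}\hat\tau(\omega+2\pi l)\,e^{i(\omega+2\pi l)y}.
$$

The right-hand side has bounded $|\cdot|_*$ norm, uniformly for $0\le\omega<2\pi$. Hence $|\theta_\lambda|_*=O(\ell)$.

### Complete major shells

The major shell with largest orbit $j$ contains each of the orbits $1/2,3/2,\dots,j$ once, so $N_{qb}=(j+\frac12)(j+\frac32)$. We can exclude an orbit by giving it no interaction and a single-particle energy larger than $n^2\max|V|+1$, where $V$ runs over the coupled two-body matrix elements. Excluding all orbits but $j$ proves Theorem 3 for major shells.

For Theorem 1(b) we must also store information in the orbit label, because $N_{qb}$ is now of order $j^2$. Keep the $4^\ell$ largest orbits, with zero single-particle energy, and exclude the others. Since $R\ge2^\ell$ and $\eta\le\rho$, Eq. (9) shows that every retained orbit has $j_a/j=1-O(\rho)$.

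Give each nucleon $a=1,\dots,k$ a third block of $2\ell$ variables, so that $\nu=4k\ell$. For an integer $z$, define $F_z$ by Eq. (6), after adding to $g_{a\alpha}$ the term $-2\lambda(z)\cos(\kappa_\lambda Q_a)$ for each literal occurrence in the third block of $a$. Here $\lambda(z)$ is evaluated on the digits of $z\bmod4^\ell$. Take the interaction

$$
H=\sum_{a<b}F_{2j-j_a-j_b}(A_{ab}),\qquad A_{ab}=\sqrt j\;\frac{\mathbf j_a\cdot\mathbf j_b}{j_a\,j_b}.
$$

It is rotationally invariant and symmetric under exchange. On distinguishable nucleons it conserves every $j_a$.

Fix the values $j_a$. All the $F_z$ have the same wells and obey a common bound $\Lambda_F$. The proof of Lemma 2 then needs three changes:

1. Equation (10) is used with $j_a$ in place of $j$. The term of $A_{ab}$ linear in $\boldsymbol\xi_a$ acquires the factor $\sqrt{j/j_a}=1+O(\rho)$, which is absorbed in the error of Eq. (12).
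2. The weak measurement is performed within each orbit. Its commutator bound changes by the same factor.
3. Antisymmetrization uses $Z=\sqrt j\,\mathbf u_1\cdot\mathbf j/j'$ on orbit $j'$. The projectors $\Pi_a$ remain orthogonal, and $\|[Z,A_{ab}]\|=O(1)$.

For every choice of orbits, the third block of nucleon $a$ has the definite value $(2j-j_a-j_\alpha)\bmod4^\ell$. Its literals enter Eq. (18) with $b_\lambda$ equal to their truth values. The lower bound for unsatisfiable formulas therefore holds in every sector. For a satisfiable formula, take $j_0=j_\alpha=j_\beta=j$ and $j_a=j-z_a$, where $z_a$ is the required value of the third block. The same trial state then gives the upper bound.

Each of the $k$ nucleons now stores $4\ell$ bits, while $N_{qb}\le2^{4\ell}\,{\rm poly}(\nu)$. Equation (19) follows as before, which completes the proof of Theorem 1(b). ∎
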